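\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{A second family of exceptional curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisenbud, Lange, Martens and Schreyer constructed curves of every
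Clifford dimension $r\geq 3$ on K3 surfaces. We ask whether all curves
of Clifford dimension $r$ arise in this way, and prove that they do
exactly when $r\leq 4$. For every $r\geq 6$ we construct a family of
dimension $4r+16$ of curves of Clifford dimension $r$ which lie on no
K3 surface and are not limits of exceptional curves on K3 surfaces. For
$r\geq 25$ it is dense in an irreducible component of the locus of such
curves, and this locus is therefore reducible.
\end{abstract}

\maketitle

\section{Introduction}
The gonality and the Clifford index are the two basic measures of how
special an algebraic curve is. Let $C$ be a smooth complex projective
curve. For a line bundle $M$ on $C$ set
$$\Cliff M=\deg M-2(h^0(M)-1),$$
and say that $M$ {\em contributes} if $h^0(M)\geq 2$ and $h^1(M)\geq 2$.
The {\em Clifford index} $\Cliff C$ is the least value of $\Cliff M$
over contributing bundles. The {\em Clifford dimension} is the least
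value of $h^0(M)-1$ over the contributing bundles that attain it. For
most curves the Clifford dimension is $1$, so that the gonality is
$\Cliff C+2$. The other curves are called {\em exceptional}. Those of
Clifford dimension $2$ are the smooth plane curves of degree at
least~$5$.

For $r\geq 3$, let $\EE_r\subset\MM_{4r-2}$ be the set of curves of
genus $4r-2$, Clifford index $2r-3$ and Clifford dimension $r$.
Eisenbud, Lange, Martens and Schreyer \cite{ELMS} conjectured that
every curve of Clifford dimension $r$ belongs to $\EE_r$, and proved
the following.

\begin{theorem}[Eisenbud, Lange, Martens and Schreyer]\label{thm:elms}
Let $r\geq 3$.
\begin{enumerate}
\item A curve $C\in\EE_r$ has gonality $2r$. Its Clifford index is
computed by a unique line bundle $L$. This bundle satisfies $2L=K_C$
and embeds $C$ in $\PP^r$ as an arithmetically Cohen--Macaulay curve.
\item If $r\leq 9$, every curve of Clifford dimension $r$ belongs to
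$\EE_r$.
\item There are K3 surfaces $Y$ with $\Pic Y=\Z D\oplus\Z\Gamma$, where
$D$ and $\Gamma$ are smooth curves of genus $r$ and $0$ and
$D\cdot\Gamma=1$. The general member of $|2D+\Gamma|$ is smooth, and
the smooth members belong to $\EE_r$.
\end{enumerate}
\end{theorem}

We call the curves in (3) the {\em ELMS curves}. Knutsen
\cite[Theorem~2 and Proposition~4.1]{Kn} showed that K3 surfaces yield
essentially nothing else.

\begin{theorem}[Knutsen]\label{thm:knutsen}
Let $C$ be a curve of Clifford dimension $r\geq 3$ on a K3 surface $Y$.
Then $C\in\EE_r$ and $C\sim 2D+\Gamma$, where $D$ and $\Gamma$ are
smooth curves with $D^2=2r-2$, $\Gamma^2=-2$ and $D\cdot\Gamma=1$. The
Clifford index of $C$ is computed by $\OO_C(D)$. Moreover, curves of
Clifford dimension $2$ on a K3 surface have genus at most $10$.
\end{theorem}

Other examples have been sought. On Enriques surfaces, Knutsen and
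Lopez \cite{KL} proved that the only exceptional curves are plane
quintics. To our knowledge, every curve of Clifford dimension at
least~$3$ described so far lies on a K3 surface. The conjecture of
\cite{ELMS} concerns numerical invariants and linear series, and it
leaves open the question of where the curves come from: {\em does every
curve of Clifford dimension $r\geq 3$ lie on a K3 surface, or is it at
least a limit of exceptional curves that do?}

Our main result answers both questions in the negative.

\begin{theorem}\label{thm:main}
Let $r\geq 6$, let $X$ be a K3 surface with $\Pic X=\Z H$, where $H$ is
ample and $H^2=2r$, and let $p\in X$. Let $C$ be the normalisation of a
general member of $|2H|$ with a triple point at $p$. Denote by $\TT_r$
the Zariski closure in $\MM_{4r-2}$ of the set of all such curves.
\begin{enumerate}
\item The curve $C$ belongs to $\EE_r$.
\item It lies on no K3 surface, and it is not in the closure of the set
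of exceptional curves lying on K3 surfaces.
\item The variety $\TT_r$ is irreducible of dimension $4r+16$ and
contains no ELMS curve.
\item If $r\geq 25$, then $\TT_r$ is an irreducible component of the
closure of $\EE_r$. In particular $\EE_r$ is reducible.
\end{enumerate}
\end{theorem}

A second construction, on rational surfaces, covers $r=5$ and gives
examples with rational coefficients. It completes the answer to the
first question.

\begin{theorem}\label{thm:iff}
Every curve of Clifford dimension $3$ or $4$ lies on a K3 surface. For
every $r\geq 5$ there is a curve of Clifford dimension $r$, defined
over $\Q$, which lies on no K3 surface.
\end{theorem}

\subsection*{Method and outline of the proof of Theorem~\ref{thm:main}.}
It is known from \cite{ELMS} that membership of $\EE_r$ can be read off
from products of sections. What is needed is a theta characteristic $L$
with $r+1$ sections, among which there is no non-trivial relation
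$ab=cd$. Following Bachoc, Serra and Z\'emor \cite{BSZ}, we call a
space without such relations a {\em Sidon space}.

The space $H^0(X,H)$ is a Sidon space because $H$ is indecomposable. So
is the subspace $V$ of sections vanishing at $p$. Restricting $V$ to $C$
creates exactly one new quadratic relation, and a dimension count shows
that for general $C$ the Sidon property survives. This gives (1).

To tell the two families apart we use the intersection $Z(C)$ of the
quadrics containing $C\subset\PP^r$. For a curve on a K3 surface,
$Z(C)$ is a surface. For our curves it is the union of $C$ and a
trisecant line, from which $X$ and $p$ can be recovered. This gives (2)
and (3).

For (4) we bound the tangent space to $\EE_r$ by estimating the rank of
a Gaussian map. The estimate comes from a vanishing theorem on the
Hilbert square of $X$.

Section~\ref{sec:sidon} proves the criterion for membership of $\EE_r$.
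Section~\ref{sec:k3} describes $Z(C)$ for curves on K3 surfaces.
Section~\ref{sec:triple} proves the first three parts of
Theorem~\ref{thm:main} and Section~\ref{sec:gauss} the last.
Theorem~\ref{thm:iff} is proved in Section~\ref{sec:rational}.
Section~\ref{sec:comments} collects some remarks, and an appendix
computes a multiplier ideal. We write line bundles additively, and all
K3 surfaces are smooth and projective.

\section{Deriving the Clifford dimension from the Sidon property}
\label{sec:sidon}

Let $L$ be a line bundle on a smooth irreducible projective variety. A
subspace $V\subset H^0(L)$ is a {\em Sidon space} if the kernel of
$\Sym^2V\to H^0(2L)$ contains no non-zero element of rank at most~$4$,
that is, of the form $ab-cd$. Subspaces of Sidon spaces are Sidon
spaces. We begin with two classical remarks.

\begin{lemma}\label{lem:sidon}
\begin{enumerate}
\item The space $H^0(L)$ is a Sidon space if and only if there is no
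decomposition $L=A+B$ with $h^0(A)\geq 2$ and $h^0(B)\geq 2$.
\item If $V$ is a Sidon space of dimension $n\geq 4$, the image of
$\Sym^2V$ in $H^0(2L)$ has dimension at least $4n-6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Independent sections $a,a'$ of $A$ and $b,b'$ of $B$ give the relation
$(ab)(a'b')-(ab')(a'b)$. It is non-zero in $\Sym^2H^0(L)$ by unique
factorisation. Conversely, let $ab=cd$ be a relation that does not hold
in $\Sym^2H^0(L)$. Then $a/c=d/b$ and $b/c$ are non-constant functions.
If $A$ is the polar divisor of $a/c$, then $h^0(A)\geq 2$, and
$\operatorname{div}b-A$ and $\operatorname{div}c-A$ are distinct members
of $|L-A|$. This proves (1).

The elements of rank at most $4$ form a closed cone of dimension $4n-6$
which meets the kernel only at $0$. This proves (2).
\end{proof}

The next statement is a form of the recognition theorem of
\cite[Theorems~3.6 and~3.7]{ELMS}. Since all our examples rest on it,
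we include a proof of sufficiency.

\begin{proposition}\label{prop:criterion}
Let $r\geq 3$. A curve $C$ of genus $4r-2$ belongs to $\EE_r$ if and
only if it has a line bundle $L$ such that $2L=K_C$ and $H^0(L)$ is a
Sidon space of dimension $r+1$.
\end{proposition}

\begin{proof}
Let $C\in\EE_r$ and let $L$ be as in Theorem~\ref{thm:elms}. A
decomposition of $L$ as in Lemma~\ref{lem:sidon} would give a pencil of
degree at most $2r-2$, so $H^0(L)$ is a Sidon space.

Conversely, let $L$ be as in the statement and put $V=H^0(L)$. We have
$\deg L=4r-3$ and $\Cliff L=2r-3$. By Lemma~\ref{lem:sidon}(2), the map
$\Sym^2V\to H^0(K_C)$ is onto, so $L$ has no base points. It suffices
to show that every contributing bundle $M\neq L$ has
$\Cliff M\geq 2r-2$. Suppose that this fails for some $M$. Replacing
$M$ by $K_C-M$ if necessary, we may assume $\deg M\leq\deg L$. Write
$h^0(M)=k+2$, so that $\deg M\leq 2r+2k-1$. By Riemann--Roch,
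\begin{equation}\label{eq:rr}
h^0(L+M)=\deg M+h^0(L-M).
\end{equation}

Let $G$ be the Grassmannian of pencils in $H^0(M)$, which has dimension
$2k$. Let $\mathcal P$ be its tautological subbundle, and consider
multiplication
$$\mu:\mathcal P\otimes V\longrightarrow H^0(L+M)\otimes\OO_G .$$
At a pencil with base divisor $B$, the kernel of $\mu$ is
$H^0(L-M+B)$, by the base point free pencil trick. It has dimension at
most $1$ by Lemma~\ref{lem:sidon}(1).

If $x,y$ are the Chern roots of $\mathcal P^*$, Cauchy's identity reads
$$c(\mathcal P\otimes V)^{-1}=\sum_\lambda d_\lambda\, s_\lambda(x,y),$$
where $d_\lambda$ is the dimension of the Schur module $S_\lambda V$.
On $G$ the class $s_\lambda(x,y)$ vanishes for $\lambda_1>k$, and
$s_{(k,k)}$ is the class of a point.

{\em Case 1: $h^0(L-M)=1$.} The kernel of $\mu$ at every point is the
fibre of $\bigwedge^2\mathcal P\otimes H^0(L-M)$. By \eqref{eq:rr} the
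cokernel is a vector bundle of rank $\deg M-2r<2k$. Hence $k\geq 1$,
and the $2k$-th Chern class of the cokernel vanishes. Its total Chern
class is $(1-x-y)\,c(\mathcal P\otimes V)^{-1}$, so Pieri's rule gives
$d_{(k,k)}=d_{(k,k-1)}$. By the hook content formula,
$$\frac{d_{(k,k)}}{d_{(k,k-1)}}=\frac{r+k-1}{2k}.$$
Therefore $k=r-1$, that is, $h^0(M)=h^0(L)$. Since $L-M$ is effective
and $L$ has no base points, $M=L$, a contradiction.

{\em Case 2: $h^0(L-M)=0$.} As Case 1 does not occur, we may take $M$
to be a counterexample of least Clifford index. If $\mu$ were injective
at every point, its cokernel would be a bundle of rank less than $2k$
whose $2k$-th Chern class has degree $d_{(k,k)}\neq 0$. So some pencil,
with base divisor $B$, has $L-M+B$ effective.

Choose $D_1\in|L|$ and $D_2\in|M|$ containing a common member of
$|M-B|$, and let $F$ be their greatest common divisor. Then $F$
contributes and $L-F$ is effective. Also $F\not\sim L$, for otherwise
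$M-L$ would be effective and $M=L$. By Case 1, $\Cliff F\geq 2r-2$, and
in particular $\deg F\geq 2r$.

In the function field of $C$, the spaces $H^0(D_1)$ and $H^0(D_2)$ have
intersection $H^0(F)$, and their sum lies in $H^0(D_1+D_2-F)$. Thus
$$\Cliff F+\Cliff(L+M-F)\leq\Cliff L+\Cliff M.$$
The Serre dual $N=L-M+F$ of $L+M-F$ therefore satisfies
$\Cliff N<\Cliff M\leq 2r-3$. Since $2r\leq\deg N\leq 4r-3$, it
contributes. This contradicts the choice of $M$.
\end{proof}

Let $\SSS_r$ be the moduli space of pairs $(C,L)$ with $C$ of genus
$4r-2$, $2L=K_C$ and $h^0(L)\geq r+1$. It is finite over $\MM_{4r-2}$.
Let $\UU_r\subset\SSS_r$ be the open subset where $H^0(L)$ is a Sidon
space of dimension $r+1$. By Proposition~\ref{prop:criterion} and the
uniqueness of $L$, the set $\UU_r$ is the full preimage of $\EE_r$ in
$\SSS_r$, and it maps bijectively onto $\EE_r$.

\section{Quadrics through an exceptional curve on a K3 surface}
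\label{sec:k3}

We regard $C\in\EE_r$ as embedded in $\PP^r$ by $L$, and we write
$Z(C)$ for the set of common zeros of the quadrics containing it.

\begin{lemma}\label{lem:k3}
Let $r\geq 5$ and let $C\in\EE_r$ lie on a K3 surface $Y$. With the
notation of Theorem~\ref{thm:knutsen}, the system $|D|$ maps $Y$
birationally onto $Z(C)$.
\end{lemma}

\begin{proof}
We have $h^0(Y,D)=r+1$. Neither $D-C$ nor $2D-C\sim-\Gamma$ is
effective. Hence $H^0(Y,D)=H^0(C,L)$, and the same quadrics vanish on
$C$ and on $Y$. In particular $H^0(Y,D)$ is a Sidon space.

Since $D^2\geq 8$, results of Saint-Donat \cite[\S\S5--7]{SD} show that
$|D|$ maps $Y$ birationally onto an intersection of quadrics, except in
the following cases:
\begin{itemize}
\item there is an elliptic pencil $|F|$ with $F\cdot D\leq 3$;
\item $D\sim 2B$ or $D\sim 2B+\Gamma'$, with $B$ a curve of genus $2$
and $\Gamma'$ a smooth rational curve.
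\end{itemize}
In the first case $h^0(D-F)\geq r-2$. So both cases are excluded by
Lemma~\ref{lem:sidon}(1).
\end{proof}

\begin{corollary}\label{cor:limit}
Let $r\geq 5$. If $C\in\EE_r$ is in the closure of the set of
exceptional curves lying on K3 surfaces, then $\dim Z(C)\geq 2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:knutsen}, the exceptional curves of genus $4r-2$ on
K3 surfaces belong to $\EE_r$. Since $\SSS_r\to\MM_{4r-2}$ is finite,
$(C,L)$ is in the closure in $\UU_r$ of the corresponding pairs. On
$\UU_r$ the map $\Sym^2H^0(L)\to H^0(K_C)$ is onto, so in any family
its kernels form a vector bundle. Hence $\dim Z(C)$ is upper
semicontinuous on $\UU_r$, and Lemma~\ref{lem:k3} applies.
\end{proof}

By a {\em trisecant} of $(C,L)\in\SSS_r$ we mean an effective divisor
$T$ of degree $3$ such that $h^0(L-T)\geq r-1$. Having a trisecant is a
closed condition on $\SSS_r$.

\begin{lemma}\label{lem:trisecant}
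For $r\geq 5$, an ELMS curve has no trisecant.
\end{lemma}

\begin{proof}
The orthogonal complement of $D$ in $\Pic Y$ is generated by
$D-(2r-2)\Gamma$, whose square is less than $-2$. So $|D|$ contracts no
curve and embeds $Y$, and $\Gamma$ becomes a line.

A trisecant spans a line $\Gamma'$, which lies in $Z(C)=Y$ and
satisfies $3\leq\Gamma'\cdot C=2+\Gamma'\cdot\Gamma$. Thus $\Gamma$ and
$\Gamma'$ are distinct lines that meet, and
$\Gamma'\cdot D=\Gamma'\cdot\Gamma=1$. Writing $\Gamma'\sim aD+b\Gamma$,
we get $(2r-2)a+b=1$ and $a-2b=1$. This gives $(4r-3)a=3$, which is
impossible.
\end{proof}

\section{Curves with a triple point}\label{sec:triple}

Let $r$, $X$, $H$ and $p$ be as in Theorem~\ref{thm:main}. The system
$|H|$ embeds $X$ in $\PP^{r+1}$ as an arithmetically Cohen--Macaulay
surface \cite{SD}, which contains no line. A general hyperplane section
is a canonical curve of genus $r+1\geq 7$. It is Brill--Noether general
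by Lazarsfeld's theorem \cite{La}, so its Clifford index is at
least~$3$. By Petri's theorem and the theorem of Voisin and Schreyer
\cite{Vo,Sch}, the ideal of such a curve is generated by quadrics, and
their syzygies are generated by linear ones. The same is therefore true
of $X$. In particular, no line meets $X$ in a scheme of length $3$ or
more.

Let $S$ be the blow-up of $X$ at $p$, with exceptional curve $E=K_S$.
Put
$$H_0=H-E,\qquad V=H^0(S,H_0),\qquad \dim V=r+1.$$
By Lemma~\ref{lem:sidon}(1), $H^0(X,H)$ is a Sidon space, and hence so
is $V$.

The following facts on inner projections are known. For (3), see
\cite{HK}; the argument with syzygies that we use goes back to
\cite{HKS}.

\begin{lemma}\label{lem:projection}
\begin{enumerate}
\item The system $|H_0|$ embeds $S$ in $\PP^r$, with $E$ as a line. The
class $H-2E$ is base point free and big.
\item The map $\Sym^2V\to H^0(S,2H_0)$ is onto.
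\item The surface $S$ is the set of common zeros of the quadrics
containing it.
\end{enumerate}
\end{lemma}

\begin{proof}
A failure of $H_0$ to be very ample, or a base point of $H-2E$, would
give a line through $p$ meeting $X$ in length at least $3$. Also
$(H-2E)^2=2r-4>0$. This proves (1).

A section of $2H_0$ is the restriction of a quadric of $\PP^{r+1}$
which passes through $p$ and whose differential at $p$ is conormal to
$X$. After subtracting a quadric containing $X$, we may assume that it
is singular at $p$. It then lies in $\Sym^2V$. This proves (2).

For (3), let $y\neq p$ be a zero of all the quadrics that contain $X$
and are singular at $p$. We must show that $y$ projects into $S$, and
we may assume $y\notin X$. On the space of quadrics containing $X$, the
form $Q\mapsto Q(y)$ vanishes on the kernel of $Q\mapsto dQ_p$. So
there is a vector $w$ with $Q(y)=dQ_p(w)$ for all such $Q$. Choose a
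basis $Q_0,\dots,Q_m$ of these quadrics with $Q_0(y)=1$ and $Q_j(y)=0$
for $j\geq 1$.

Let $\sum\ell_iQ_i=0$ be a linear syzygy. Evaluating at $y$ gives
$\ell_0(y)=0$, and differentiating at $p$ along $w$ gives
$\ell_0(p)=0$. The syzygy $Q_jQ_0-Q_0Q_j=0$ is a combination of linear
ones, so $Q_j$ vanishes on the line $py$ for every $j\geq 1$. This line
therefore meets $X$ in the scheme of length $2$ defined by $Q_0$, and
it projects to a point of $S$.
\end{proof}

The class $2H-3E=H_0+(H-2E)$ is very ample. Its general member $C$ is
smooth and irreducible, and is the curve of Theorem~\ref{thm:main}.
Since $C-K_S\sim 2(H-2E)$ is nef and big, Riemann--Roch and
Kawamata--Viehweg vanishing give
\begin{equation}\label{eq:h0}
h^0(S,2H-3E)=4r-4.
\end{equation}
Let $L=\OO_C(H_0)$. We have $C+K_S\sim 2H_0$, so
$$2L=K_C,\qquad \deg L=4r-3,\qquad g(C)=4r-2.$$
The class $H_0-C\sim-(H-2E)$ has neither $H^0$ nor $H^1$, and so
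$H^0(C,L)=V$.

\begin{proposition}\label{prop:triple}
For general $C\in|2H-3E|$, the space $H^0(C,L)$ is a Sidon space and
$Z(C)=C\cup E$.
\end{proposition}

\begin{proof}
Let $e$ and $f$ be equations of $E$ and $C$ on $S$. Since
$2H_0-C\sim E$, the kernel of $H^0(S,2H_0)\to H^0(C,2L)$ is spanned by
$ef$. By Lemma~\ref{lem:projection}, the common zeros of the quadrics
containing $C$ are thus the points of $C\cup E$.

Let $W\subset\Sym^2V$ be the cone of quadrics of rank at most $4$ that
contain the line $E$. We claim that
\begin{equation}\label{eq:W}
\dim W\leq 4r-5.
\end{equation}
Let $q=ab-cd\in W$. The map $(a,b,c,d)$ sends the cone over $E$ to an
isotropic subspace of $\C^4$, which lies in an isotropic plane. Hence
$q\in P\cdot V$ for some two-dimensional space $P$ of linear forms
vanishing on $E$. These spaces $P$ form a Grassmannian of dimension
$2(r-3)$, and $P\cdot V\subset\Sym^2V$ has dimension $2r+1$. This
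proves \eqref{eq:W}.

Restriction to $S$ followed by division by $e$ maps $W$ to
$H^0(S,2H-3E)$. By \eqref{eq:h0} and \eqref{eq:W}, a general $f$ is not
in the image. Now let $q\neq 0$ be a quadric of rank at most $4$
containing $C$. It does not vanish on $S$, since $V$ is a Sidon space
on $S$. After scaling we have $q|_S=ef$. Then $q\in W$ and its image is
$f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1) to (3)]
Part (1) follows from Propositions~\ref{prop:criterion}
and~\ref{prop:triple}. Part (2) follows from
Corollary~\ref{cor:limit}, since $\dim Z(C)=1$.

For (3), the divisor $T=E|_C$ has degree $3$ and spans the line $E$, so
it is a trisecant. Hence every curve of $\TT_r\cap\EE_r$ has a
trisecant. By Lemma~\ref{lem:trisecant}, $\TT_r$ contains no ELMS
curve.

The moduli space of primitively polarised K3 surfaces of degree $2r$ is
irreducible of dimension $19$. By \eqref{eq:h0}, our triples $(X,p,C)$
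lie in an irreducible family of dimension $19+2+(4r-5)=4r+16$, and they
include its very general member. It remains to show that the abstract
curve $C$ determines the triple.

The curve determines $L$, then $Z(C)$, then $E$ and $T$. By
Riemann--Roch, $h^0(L+T)=3+h^0(L-T)=r+2$. Since $L+T=\OO_C(H)$, we
recover the image $\overline C\subset\PP^{r+1}$ of $C$, together with
its singular point $p$. Write $\overline C=X\cap Q$ for a quadric $Q$.
The space of quadrics containing $\overline C$ is $I_2(X)\oplus\C Q$.
No linear syzygy among them involves $Q$, since the ideal of $X$ is
prime. On the other hand, the linear syzygies of $I_2(X)$ generate the
Koszul syzygies, so they are not all supported on a proper subspace of
$I_2(X)$. Thus $I_2(X)$ is the smallest space of quadrics on which all
linear syzygies of $I_2(\overline C)$ are supported. This determines
$X$.
\end{proof}

\section{The Gaussian map and the Hilbert square}\label{sec:gauss}

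The Gaussian map of a theta characteristic $L$ is
$$\gamma:\textstyle\bigwedge^2H^0(L)\longrightarrow H^0(2K_C),\qquad
s\wedge t\longmapsto s\,dt-t\,ds.$$
By a theorem of Nagaraj \cite{Na}, see also \cite{Fa}, the first order
deformations of $(C,L)$ to which all sections of $L$ extend form the
annihilator of the image of $\gamma$ in $H^1(T_C)=H^0(2K_C)^*$. At a
point of $\UU_r$ we therefore have
\begin{equation}\label{eq:nagaraj}
\dim_{(C,L)}\SSS_r\leq 12r-9-\operatorname{rk}\gamma .
\end{equation}
We keep the notation of Section~\ref{sec:triple}. In the rest of this
section $r\geq 25$ and $p$ is a very general point of $X$.

\begin{proposition}\label{prop:gauss}
We have $\operatorname{rk}\gamma\geq 8r-25$.
\end{proposition}

This implies Theorem~\ref{thm:main}(4). Indeed, $(C,L)$ is the only
point of $\SSS_r$ over $C$. By \eqref{eq:nagaraj}, every component of
the closure of $\EE_r$ through $C$ has dimension at most
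$4r+16=\dim\TT_r$. So $\TT_r$ is such a component, and the ELMS curves
lie on other ones.

Gaussian maps of K3 surfaces have been studied through the Hilbert
square by R\'{\i}os Ortiz \cite{RO}. We take the same route, keeping
track of the point $p$.

\subsection{From the curve to the Hilbert square}
Let $X^{[2]}$ be the Hilbert scheme of subschemes of length $2$ of $X$.
Its canonical bundle is trivial, and $\Pic X^{[2]}=\Z H_2\oplus\Z\delta$.
Here $H_2$ is induced by $H$, and $2\delta$ is the class of the divisor
$\Delta$ of non-reduced subschemes. The subschemes containing $p$ form
a smooth surface isomorphic to $S$, which we also call $S$. On it,
$H_2$ and $\delta$ restrict to $H$ and $E$.

\begin{lemma}\label{lem:kernel}
The kernel of $\gamma$ embeds in $H^0(X^{[2]},\II_S(H_2-3\delta))$.
\end{lemma}

\begin{proof}
Let $\omega=\sum s_i\wedge t_i\in\bigwedge^2V$ lie in the kernel, and
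put
$$\eta=\sum(s_i\,dt_i-t_i\,ds_i)\in H^0(S,\Omega^1_S(2H_0)).$$
We first show that $\eta=0$. Since $\eta$ pulls back to zero on $C$,
the quotient $\eta/f$ is a section of $\Omega^1_S(\log C)\otimes\OO(E)$.
Its residue lies in $H^0(C,T)$, which has dimension $1$ because $C$ has
gonality $2r$. On $X\setminus\{p\}$ we thus obtain a logarithmic form
with a constant residue $c$ along $\overline C$. By the residue
sequence, $c\,[\overline C]$ vanishes in
$H^1(X\setminus\{p\},\Omega^1_X)$. The restriction map from
$H^1(X,\Omega^1_X)$ to this group is injective, since $\Omega^1_X$ has
depth $2$ at $p$. As $[\overline C]=2H\neq 0$, we get $c=0$. The form
is then regular on $X\setminus\{p\}$, hence on $X$, and so it is zero.

The class $H_2-\delta$ is the determinant of the rank two bundle with
fibre $H^0(\OO_\xi(H))$ at $\xi$. Evaluation embeds
$\bigwedge^2H^0(X,H)$ in $H^0(H_2-\delta)$. The section defined by
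$\omega$ vanishes on $S$, because the $s_i$ and $t_i$ vanish at $p$. It
vanishes on $\Delta$, because $\eta=0$. Since $S\not\subset\Delta$,
division by the equation of $\Delta$ gives the required embedding.
\end{proof}

\subsection{A vanishing theorem}

\begin{lemma}\label{lem:ample}
The class $H_2-a\delta$ is ample for $0<a\leq 9/2$.
\end{lemma}

\begin{proof}
The Beauville--Bogomolov form is $q(xH_2-y\delta)=2rx^2-2y^2$. By
\cite{BM}, see \cite[Theorem~5.1]{DM}, the ample cone is a connected
component of the complement, in the positive cone, of hyperplanes
$\kappa^\perp$ with $\kappa$ integral and $q(\kappa)\in\{-2,-10\}$. It
contains $H_2-a\delta$ for small $a>0$.

Suppose that $a>0$ and that $H_2-a\delta$ is orthogonal to such a class
$\kappa=xH_2-y\delta$. Then $x\neq 0$ and $y^2\leq rx^2+5$, so
$$a=\frac{rx}{y}\geq\frac{r}{\sqrt{r+5}}\geq\frac{25}{\sqrt{30}}>\frac92 .$$
Since also $q(H_2-a\delta)>0$ for $0<a\leq 9/2$, the lemma follows.
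\end{proof}

\begin{lemma}\label{lem:vanishing}
We have $H^1(X^{[2]},\II_S(H_2-3\delta))=0$.
\end{lemma}

\begin{proof}
By a theorem of Steffens \cite{St}, the Seshadri constant of $H$ at a
very general point is at least $\lfloor\sqrt{H^2}\rfloor\geq 7$. So
$H-6E$ is ample on $S$, and $k(H-6E)$ is very ample for some $k$. Each
of its sections $\sigma$ is a section of $kH$ on $X$. It has a norm in
$H^0(X^{[2]},kH_2)$, whose value at $\{x,y\}$ is $\sigma(x)\sigma(y)$.

Let $\mathfrak b$ be the ideal sheaf generated by these norms, so that
$\mathfrak b(kH_2)$ is globally generated. We show in
Lemma~\ref{lem:multiplier} that the multiplier ideal
$\JJ(\mathfrak b^{1/(3k)})$ equals $\II_S$. The class
$$(H_2-3\delta)-\tfrac1{3k}\,kH_2=\tfrac23\bigl(H_2-\tfrac92\delta\bigr)$$
is ample by Lemma~\ref{lem:ample}. Nadel's vanishing theorem
\cite[\S9.4]{PAG} now gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
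The Riemann--Roch formula on $X^{[2]}$ is $\chi(N)=\binom{q(N)/2+3}{2}$
\cite{EGL}. Since $H_2-3\delta$ is ample, it gives
$h^0(H_2-3\delta)=\binom{r-6}{2}$. By Lemma~\ref{lem:vanishing}, these
sections restrict onto $H^0(S,H-3E)$, which has dimension at least
$(r+2)-6=r-4$. Lemma~\ref{lem:kernel} therefore yields
\[
\operatorname{rk}\gamma\geq\binom{r+1}{2}-\binom{r-6}{2}+(r-4)=8r-25.
\qedhere
\]
\end{proof}

\section{Rational surfaces and small Clifford dimension}
\label{sec:rational}

We now prove Theorem~\ref{thm:iff}, beginning with its positive part.

\begin{proposition}\label{prop:small}
A curve $C$ of Clifford dimension $r\in\{3,4\}$ lies on a K3 surface.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:elms}, $C\in\EE_r$, and $C\subset\PP^r$ is
arithmetically Gorenstein with $K_C=\OO_C(2)$. It lies on no quadric of
rank at most $4$.

If $r=3$, then $C$ is a complete intersection, necessarily of two
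cubics, so $\II_C(4)$ is globally generated. If $r=4$, then
$h^0(2L)=14$, so $C$ lies on a single quadric, which is smooth. The
minimal resolution of $\OO_C$ is self-dual and ends with $\OO(-7)$. A
minimal generator of the ideal of degree $j$ thus corresponds to a
minimal relation of degree $7-j$. There is no relation of degree at
most $3$, since it could only involve the quadric. So $\II_C(3)$ is
globally generated.

Take a general quartic through $C$ in the first case, and a general
cubic section of the quadric through $C$ in the second. This surface is
smooth away from $C$ by Bertini's theorem. It is smooth along $C$,
because a general section of a globally generated rank two bundle on a
curve has no zeros. It is therefore a K3 surface.
\end{proof}

For $r\geq 5$ we use the rational surfaces on which Arbarello, Bruno,
Farkas and Sacc\`a \cite{ABFS} found Brill--Noether general curves over
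$\Q$. As they do, we choose the nine points by means of the group law.

Let $J$ be the cubic $y^2=x^3+17$. Its point $P=(-2,3)$ has infinite
order \cite[\S5]{ABFS}. Let $R$ be the blow-up of $\PP^2$ at the points
$p_i=iP$ for $1\leq i\leq 9$, with exceptional curves $E_i$. The strict
transform of the cubic, again written $J$, is anticanonical and
satisfies $J^2=0$.

\begin{lemma}\label{lem:rigid}
If $A$ is an effective divisor on $R$ with $A\cdot J=0$, then
$h^0(A)=1$.
\end{lemma}

\begin{proof}
A component of $A$ other than $J$ is disjoint from $J$. It is the
strict transform of a plane curve with multiplicities $n_i\geq 0$ at
the $p_i$, not all zero, and $\sum n_ip_i=0$ in the group $J$. This
says that $(\sum in_i)P=0$, which is false. So $A$ is a multiple of
$J$. The bundle $\OO_J(J)$ corresponds to $-45P$ and has infinite
order, so $h^0(mJ)=1$ for all $m\geq 0$.
\end{proof}

Put $D=rJ+E_9$. This class is nef, with $D^2=2r-1$ and $D\cdot J=1$.
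Define $p\in J(\Q)$ by $\OO_J(D)=\OO_J(p)$. The members of $|2D|$
correspond to plane curves of degree $6r$ with multiplicity $2r$ at
$p_1,\dots,p_8$ and $2r-2$ at $p_9$.

\begin{proposition}\label{prop:rational}
Let $r\geq 5$. A general member of $|2D|$ through $p$ is smooth. Every
smooth member $C$ through $p$ belongs to $\EE_r$ and lies on no K3
surface.
\end{proposition}

\begin{proof}
By a theorem of Harbourne \cite[Theorem~III.1]{Hb}, a nef class of
anticanonical degree at least $2$ on $R$ is base point free. This
applies to $2D-J$. The curves $J+D'$ with $D'\in|2D-J|$ pass through
$p$. They show that our system has no base point outside $J$, and that
its general member is smooth at $p$. Since $H^1(2D-J)=H^1(K_R+2D)=0$,
some member cuts the divisor $2p$ on $J$. So $p$ is the only base
point, and the general member is smooth.

Let $C$ be a smooth member through $p$. It is connected, as $D$ is nef
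and big. We have $J|_C=2p$. By adjunction, $L=\OO_C(D)(-p)$ is a theta
characteristic of degree $4r-3$, and $C$ has genus $4r-2$. By
Riemann--Roch and Kawamata--Viehweg vanishing, $V=H^0(R,D)$ has
dimension $r+1$ and restricts isomorphically onto $H^0(\OO_C(D))$. All
its sections vanish at $p$, so $H^0(C,L)=V$.

If $D\sim A+B$ with $A$ and $B$ effective, then $A\cdot J=0$ or
$B\cdot J=0$. By Lemmas~\ref{lem:sidon} and~\ref{lem:rigid}, $V$ is a
Sidon space on $R$. An element of $\Sym^2V$ that vanishes on $C$ gives,
on $R$, a constant multiple of the equation of $C$. It vanishes to
order at least $2$ at $p$, where $C$ is smooth, so the constant is
zero. Hence the same quadrics vanish on $C$ and on $R$. It follows that
$H^0(C,L)$ is a Sidon space, and so $C\in\EE_r$.

It also follows that $Z(C)$ contains the closure of the image of $R$ in
$\PP^r$. This is an irreducible unirational variety containing $C$,
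hence a surface. If $C$ lay on a K3 surface $Y$, then by
Lemma~\ref{lem:k3} this surface would be birational to $Y$, which is
impossible.
\end{proof}

The linear system in Proposition~\ref{prop:rational} is a projective
space over $\Q$, so it has smooth members defined over $\Q$. This
completes the proof of Theorem~\ref{thm:iff}.

\section{Concluding comments}\label{sec:comments}
\begin{itemize}
\item Theorem~\ref{thm:main}(4) needs some lower bound on $r$. By a
theorem of Harris \cite{Ha}, every component of $\UU_r$ has dimension
at least $12r-9-\binom{r+1}{2}$. For $r=6,7,8,9$ this equals
$42,47,51,54$, whereas $\dim\TT_r=40,44,48,52$. Moreover, the curves of
genus $g$ on K3 surfaces lie in a closed subset of $\MM_g$ of dimension
at most $g+19=4r+17$. So for $6\leq r\leq 9$, a general curve in any
component of $\EE_r$ is not a limit of curves on K3 surfaces,
exceptional or not. We have not decided whether $\TT_r$ is a component
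for $10\leq r\leq 24$.

\item All our curves have the invariants predicted in \cite{ELMS}, and
we neither use nor prove the conjecture made there.

\item We do not classify the curves in $\EE_r$. For large $r$, is every
curve of $\EE_r$ either in $\TT_r$ or a limit of ELMS curves?
\end{itemize}

\section{Appendix: the computation of a multiplier ideal}

We use the notation of the proof of Lemma~\ref{lem:vanishing}, and put
$m=6k$.

\begin{lemma}\label{lem:multiplier}
We have $\JJ(\mathfrak b^{2/m})=\II_S$.
\end{lemma}

\begin{proof}
Since $kH-mE$ is base point free on $S$, the ideal $\mathfrak b$ is
trivial outside $S\subset X^{[2]}$. Fix $\xi\in S$. We use the fact
that the stalk at $\xi$ of a multiplier ideal depends only on the
values taken on the ideal by the divisorial valuations $\nu$ whose
centre contains $\xi$.

Extend such a $\nu$ to the function field of $X\times X$, and let
$\nu_1,\nu_2$ be the valuations of $\C(X)$ obtained through the two
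projections. Every section $\sigma$ of $kH-mE$, viewed as a section of
$kH$, satisfies $\nu_i(\sigma)\geq m\,\nu_i(\mathfrak m_p)$ for
$i=1,2$. Equality holds for general $\sigma$, because the system has no
base points. Hence
\begin{equation}\label{eq:valuation}
\nu(\mathfrak b)=m\bigl(\nu_1(\mathfrak m_p)+\nu_2(\mathfrak m_p)\bigr).
\end{equation}

If $\xi$ is reduced, the right hand side is $m\,\nu(\II_S)$. Near $\xi$
we then have $\JJ(\mathfrak b^{2/m})=\JJ(\II_S^2)=\II_S$, since $S$ is
smooth of codimension $2$. In particular
$\JJ(\mathfrak b^{2/m})\subset\II_S$ everywhere.

Suppose now that $\xi$ is supported at $p$. Choose local parameters
$u,v$ at $p$ such that $\xi$ has ideal $(u^2,v)$. The ideals
$$(u^2+au+b,\ v-cu-n)$$
give local coordinates $a,b,c,n$ on $X^{[2]}$, in which $\II_S=(b,n)$.
The norm of $\alpha u+\beta v$ is
$$(\alpha+\beta c)^2b-(\alpha+\beta c)\beta\,an+\beta^2n^2 .$$
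As $\alpha,\beta\in\C$ vary, these norms generate the ideal
$\mathfrak a=(b,an,n^2)$. Taking $\alpha,\beta$ general gives
$\nu(\mathfrak a)=\nu_1(\mathfrak m_p)+\nu_2(\mathfrak m_p)$. By
\eqref{eq:valuation}, $\JJ(\mathfrak b^{2/m})=\JJ(\mathfrak a^2)$ at
$\xi$.

By Howald's theorem \cite{Ho}, the monomial $b^ia^jn^l$ lies in
$\JJ(\mathfrak a^2)$ if $\frac12(i+1,j+1,l+1)$ is interior to the
Newton polyhedron of $\mathfrak a$. This polyhedron has vertices
$(1,0,0)$, $(0,1,1)$ and $(0,0,2)$. It contains the points
$$\tfrac34(1,0,0)+\tfrac14(0,1,1)=(\tfrac34,\tfrac14,\tfrac14)$$
and
$$\tfrac25(1,0,0)+\tfrac25(0,1,1)+\tfrac15(0,0,2)
=(\tfrac25,\tfrac25,\tfrac45).$$
These are strictly smaller, in every coordinate, than
$(1,\frac12,\frac12)$ and $(\frac12,\frac12,1)$ respectively. So $b$
and $n$ both lie in $\JJ(\mathfrak a^2)$, which gives the reverse
inclusion.
\end{proof}

\end{document}
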